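# Legendrian links and monopoles on finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mrowka and Rollin proved Bennequin's inequality in every 4–manifold with contact boundary whose Seiberg–Witten invariant is nonzero. We show that a nonzero invariant on some finite cover suffices, and we construct such covers for large classes of contact structures, many of which have vanishing invariants. As a result, the slice-Bennequin inequality conjectured by Hedden and Raoux holds for every contact structure close to a Reebless foliation. It also holds for every universally tight contact structure on a Seifert manifold, or on a graph manifold whose decomposing tori are pre-Lagrangian.

## 1 Introduction

The starting point of this paper is the theorem of Mrowka and Rollin [MR] that Bennequin's inequality holds in a 4–manifold $M$ with contact boundary whenever the invariant
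$$\mathrm{sw}_{M,\xi}\colon \mathrm{Spin}^c(M,\xi)\to\mathbb Z$$
of Kronheimer and Mrowka [KM] is nonzero. An element of $\mathrm{Spin}^c(M,\xi)$ is represented by a $\mathrm{Spin}^c$ structure $\mathfrak s$ on $M$ and an identification $h$ of $\mathfrak s|_{\partial M}$ with the $\mathrm{Spin}^c$ structure of $\xi$. Many tight contact structures are beyond the reach of this theorem and its successors, because their invariants vanish. We prove the inequality for large classes of them. The invariants reappear on a finite cover, and the inequality descends from there.

### 1.1 Notation and conventions

Manifolds are smooth and oriented. The letter $M$ denotes a compact connected 4–manifold, whose boundary may be disconnected, and $Y$ denotes a closed connected 3–manifold. Finite covers are connected. Foliations are smooth, plane fields are cooriented, and contact structures are positive unless they are called negative.

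A 2–form $\omega$ *dominates* the plane field $\ker\alpha$ if $\alpha\wedge\omega>0$. We say that $M$ *weakly fills* a contact structure $\xi$ on $\partial M$ if it has a symplectic form whose restriction to $\partial M$ dominates $\xi$. This depends only on the isotopy class of $\xi$.

A *spanning surface* for an oriented link $L\subset\partial M$ is a compact oriented properly embedded surface $\Sigma$, without closed components, such that $\partial\Sigma=L$. For Legendrian $L$, let $\mathrm{tb}(L,\Sigma)$ be the self-intersection of $\Sigma$ relative to the contact framing. Given $(\mathfrak s,h)$, the determinant line of $\mathfrak s$ is identified with $\xi$ on $\partial M$, so the tangent vector of $L$ trivializes it along $L$. Its relative Chern number on $\Sigma$ is $r(L,\Sigma,\mathfrak s,h)$. For knots, these are the definitions of [MR].

For $L\subset\{1\}\times Y$ and $\Sigma\subset[0,1]\times Y$, let $\mathrm{rot}(L,\Sigma)$ be the relative Chern number of the pull-back of $\xi$. We say that $(Y,\xi)$ satisfies the *slice-Bennequin inequality* if, for all such Legendrian links and spanning surfaces,
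$$\chi(\Sigma)+\mathrm{tb}(L,\Sigma)+|\mathrm{rot}(L,\Sigma)|\le 0.\tag{1.1}$$

A *thickened torus* is a product $A=T\times[a,b]$ with $T=\mathbb R^2/\Lambda$ and coordinates $(x,y,z)$. Its *levels* are the tori $T\times\{z\}$. A 1–form on $T$ is *constant* if it is translation invariant. A contact structure is *linear* on $A$ if it is defined by $f(z)\,dx+g(z)\,dy$. The contact condition then says that $(f,g)$ turns around the origin with nonzero angular velocity. In this case the levels are called *pre-Lagrangian*, and $m$ full turns give *Giroux torsion* at least $m$.

A foliation of a torus is a *suspension* if it is nonsingular and transverse to the fibers of a fibration over the circle. A torus in a manifold $X$ is *virtually essential* if a component of its preimage in some finite cover has nonzero real homology class.

### 1.2 Main results

Our extension of the Mrowka–Rollin inequality reads as follows.

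**Theorem A.** *Let $\xi$ be a contact structure on $\partial M$, and let $\Sigma\subset M$ span a Legendrian link $L$. Let $p\colon\tilde M\to M$ be a cover of finite degree $n$. If $\mathrm{sw}_{\tilde M,p^*\xi}(\mathfrak s,h)\neq0$, then*
$$\chi(\Sigma)+\mathrm{tb}(L,\Sigma)+\tfrac1n\,\bigl|r(p^{-1}L,p^{-1}\Sigma,\mathfrak s,h)\bigr|\le0 .$$

The main theorem of [MR] is the case of a knot and $n=1$. It followed the results of Rudolph [Ru] for the 4–ball and of Akbulut–Matveyev and Lisca–Matić [AM, LM] for Stein surfaces. Heegaard Floer versions were later obtained by Wu, Gospodinov and Hedden–Raoux [Wu, Go, HR], and a Bauer–Furuta version for boundary $S^3$ by Iida–Konno–Taniguchi [IKT]. Each of these later versions needs a nonzero invariant of the given manifold. For closed surfaces in circle bundles, Friedl and Vidussi [FV] had already strengthened the adjunction inequality by passing to finite covers.

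Theorem A follows quickly from [MR]. The work lies in verifying its hypothesis when the invariants of $M$ vanish. Hedden and Raoux [HR] conjecture that (1.1) holds for every tight contact structure, and they prove it when the Ozsváth–Szabó class $\hat c(\xi)$ is nonzero. The next theorem makes no assumption on any invariant.

**Theorem B.** *The slice-Bennequin inequality holds for $(Y,\xi)$ in each of the following cases.*

1. *$\xi$ is sufficiently $C^0$–close to a given Reebless foliation, other than the foliation of $S^1\times S^2$ by spheres.*
2. *$\xi$ is universally tight, and a possibly empty family of disjoint incompressible pre-Lagrangian tori cuts $Y$ into Seifert fibered pieces.*

In particular, the conjecture is true for all universally tight contact structures on Seifert manifolds. These include infinite families with vanishing Ozsváth–Szabó class, such as those of Massot [Ma]. In case (1), Colin [Co2] found universally tight approximations, and Bowden [Bo] proved that all close approximations are universally tight. Our proof uses Bowden's normal form near the torus leaves.

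Case (1) also gives a four-dimensional form of Thurston's inequality for foliations. Let $L$ be positively transverse to a plane field on $Y$. Trivialize the pull-back of the plane field over $\Sigma$, and let $\mathrm{sl}(L,\Sigma)$ be the self-intersection of $\Sigma$ relative to the resulting framing of $L$.

**Corollary C.** *Let $\mathcal F$ be a foliation as in case (1), and let $L\subset\{1\}\times Y$ be positively transverse to it. Then $\mathrm{sl}(L,\Sigma)\le-\chi(\Sigma)$ for every spanning surface $\Sigma\subset[0,1]\times Y$.*

The following examples show that the hypothesis of Theorem A is strictly weaker than that of [MR]. They are in the spirit of the tight structures of Colin and Honda–Kazez–Matić on toroidal manifolds [Co2, HKM].

**Theorem D.** *Let $Y$ be irreducible, with a separating incompressible torus $T$, and let $m\ge1$. There is a contact structure $\xi$ with Giroux torsion at least $m$ along $T$ and with the following properties.*

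1. *It satisfies the slice-Bennequin inequality. Moreover, for a suitable contact structure on $\{0\}\times Y$, Theorem A applies to some cover of $[0,1]\times Y$.*
2. *We have $\hat c(\xi)=0$, and $\xi$ is not weakly fillable.*
3. *If $Y$ is a rational homology sphere, then $\mathrm{sw}$ vanishes identically for every $M$ having $(Y,\xi)$ as a component of its contact boundary.*

A splice of two trefoil complements is an example of a manifold as in (3).

We do not prove the Hedden–Raoux conjecture in full. Our method does not reach general virtually overtwisted structures, or general universally tight structures on hyperbolic manifolds. It raises the question whether the conclusion of the next theorem, our main technical result, holds for every universally tight contact structure.

**Theorem E.** *In both cases of Theorem B, some finite cover of $(Y,\xi)$ is a boundary component of a weak filling.*

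The same mechanism works inside general 4–manifolds.

**Theorem F.** *Suppose that $M$ weakly fills $\xi_0$. Let $A\subset\partial M$ be a disjoint union of thickened tori that are virtually essential in $M$. Let $\xi$ agree with $\xi_0$ outside $A$, and suppose that both are linear on $A$. Then some finite cover of $M$ weakly fills the pull-back of $\xi$. In particular, Theorem A applies to $(M,\xi)$.*

**Remark 1.2.1.** Niederkrüger and Wendl [NW, Theorem 4] showed that adding turns along a *symplectic* pre-Lagrangian torus preserves weak fillings, extending an observation of Giroux on $T^3$ [Gi1]. That idea is Lemma 2.1.1 below. They also filled the invariant contact structures on circle bundles whose dividing curves are all nonseparating [NW, Theorem 5]. Passing to covers removes these homological restrictions.

**Remark 1.2.2.** For an example with connected boundary, let $M$ be the cotangent disk bundle of a flat Klein bottle. The levels of $(T^3,\ker(\cos z\,dx+\sin z\,dy))$ with $0<z<\pi$ descend to separating tori in $\partial M$. They are essential in the double cover $T^2\times D^2$. Adding full turns along one of them destroys weak fillability [GH], but Theorem A continues to apply in $M$.

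The strategy for Theorem E is to cut $Y$ along tori, away from which one closed 2–form dominates both $\xi$ and a negative contact structure. In a finite cover the tori become homologically nontrivial, and a small perturbation makes them symplectic. The negative structure can then be carried across them, and the product with an interval becomes a weak filling.

### 1.3 Monopoles and fillings

We use gauge theory only through the following statements.

- **(M1)** [KM, Theorem 1.1] If $M$ weakly fills $\xi$, then $\mathrm{sw}_{M,\xi}=\pm1$ on the canonical element of $\mathrm{Spin}^c(M,\xi)$.
- **(M2)** [MR] Theorem A holds when $n=1$, $L$ is a knot and $\Sigma$ is connected. Also, $\mathrm{sw}_{M,\xi}\equiv0$ if $\xi$ is overtwisted.
- **(M3)** [MR] Let $Z$ be a symplectic cobordism from $(\partial M,\xi)$ to $(Y',\xi')$ which is a symplectization near its concave end. Suppose that $H^1(Z,Y')\to H^1(\partial M)$ is zero. Extend each $(\mathfrak s,h)$ over $Z$ by the canonical $\mathrm{Spin}^c$ structure. Then its invariant on $M\cup Z$ equals $\pm\mathrm{sw}_{M,\xi}(\mathfrak s,h)$. Weinstein 1–handle attachments satisfy these hypotheses.

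We also use the theorem of Eliashberg and Thurston [ET]: a foliation of $Y$, other than that of $S^1\times S^2$ by spheres, is a $C^0$–limit of positive contact structures and of negative ones.

## 2 Twisting

This section contains the local constructions on thickened tori and the choice of the finite cover.

### 2.1 Contact structures on thickened tori

**Lemma 2.1.1.** *Let $\zeta$ be a positive or negative contact structure on a closed 3–manifold, linear on a disjoint union $A$ of thickened tori. Suppose that a 2–form $\omega$ dominates $\zeta$ outside the interior of $A$ and restricts to an area form on every level of $A$. Then $\zeta$ is isotopic to a contact structure dominated by $\omega$ everywhere.*

*Proof.* Choose a defining form $\alpha$ equal to $f(z)\,dx+g(z)\,dy$ on $A$. Put $\alpha_s=\alpha+s(z)\,dz$, where $s$ is supported in the interior of $A$. Since $d\alpha_s=d\alpha$ and $dz\wedge d\alpha=0$ on $A$, we have
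$$\alpha_s\wedge d\alpha_s=\alpha\wedge d\alpha,\qquad \alpha_s\wedge\omega=\alpha\wedge\omega+s\,dz\wedge\omega .$$
The form $dz\wedge\omega$ is nowhere zero on $A$, and $\alpha\wedge\omega>0$ near $\partial A$. Choose $s$ with $s\,dz\wedge\omega\ge0$ and with $|s|$ large away from that neighborhood of $\partial A$. Then $\alpha_s\wedge\omega>0$. Gray's theorem, applied to the path $\alpha_{ts}$, gives the isotopy. ∎

**Lemma 2.1.2.** *Let $\gamma$ be a constant 1–form, and let $\zeta$ be a positive or negative contact structure on $T\times[0,1]$ dominated by $dz\wedge\gamma$. There is a contact structure of the same sign, dominated by $dz\wedge\gamma$, which equals $\zeta$ near $z=0$ and is linear near $z=1$.*

*Proof.* Choose linear coordinates on $\mathbb R^2$ in which domination means positive transversality to $\partial_x$. Write $\zeta=\ker(dx+p\,dy+q\,dz)$. Let $\psi_z$ be the isotopy of $T$ generated by the time-dependent field $-q\,\partial_x$, and put $\Psi(w,z)=(\psi_z(w),z)$.

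The map $\Psi$ sends $\partial_x$ to a positive multiple of itself and sends $\partial_z$ into $\zeta$. Hence $\Psi^*\zeta=\ker(dx+P\,dy)$, and the contact condition reads $\partial_zP\ne0$. After changing the sign of $y$ if necessary, we may assume $\partial_zP>0$.

Let $\kappa(z)$ be nonincreasing, equal to $1$ near $0$ and to $0$ near $1$. For $C>\max|P|$, put $P_1=\kappa P+(1-\kappa)C(1+z)$. Then
$$\partial_zP_1=\kappa\,\partial_zP+(1-\kappa)C+\kappa'\bigl(P-C(1+z)\bigr)>0 .$$
The diffeomorphism $\Psi_1(w,z)=(\psi_{z\kappa(z)}(w),z)$ preserves the direction of $\partial_x$. It equals $\Psi$ near $z=0$ and the identity near $z=1$. The push-forward of $\ker(dx+P_1\,dy)$ by $\Psi_1$ is the required structure. ∎

**Lemma 2.1.3.** *Suppose that the characteristic foliation of $\xi$ on every level of $A$ is a suspension. Then $\xi$ is dominated on $A$ by a closed form $dz\wedge\gamma_z$, where each $\gamma_z$ is a closed 1–form on $T$. If forms of this type dominating $\xi$ are given near $\partial A$, we can arrange to agree with them near $\partial A$.*

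*Proof.* For each level $z_0$, take a fibration $T\to S^1$ whose fibers are transverse to the characteristic foliation. Its differential, with the appropriate sign, is a closed form $\gamma$ such that $dz\wedge\gamma$ dominates $\xi$ near that level. Domination is a convex condition, so a partition of unity in $z$ combines these forms with the given ones. Any form $dz\wedge\gamma_z$ with $\gamma_z$ closed on $T$ is closed. ∎

### 2.2 Tori in finite covers

Hamilton [Ha] proved that abelian subgroups of Haken 3–manifold groups are separable. That is, if $H$ is abelian and $g\notin H$, there is a finite quotient $q$ with $q(g)\notin q(H)$. By taking products, one quotient serves for finitely many pairs $(H,g)$. The next lemma is well known; compare [Lu].

**Lemma 2.2.1.** *An incompressible torus $T$ in an irreducible $Y$ is virtually essential.*

*Proof.* We may assume that $T$ separates $Y$ into $N_1$ and $N_2$. Put $H=\pi_1T$ and $G_i=\pi_1N_i$. Since $H_1(T;\mathbb Q)\to H_1(N_i;\mathbb Q)$ has a kernel, $H\ne G_i$. Choose a finite quotient $q$ of $\pi_1Y$ with $q(H)\neq q(G_i)$ for $i=1,2$.

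In the corresponding regular cover, each component over $N_i$ has $[q(G_i):q(H)]\ge2$ boundary tori. The finite graph dual to the preimage of $T$ therefore contains a cycle. An edge of this cycle is a nonseparating torus. ∎

**Lemma 2.2.2.** *Let $A$ be a disjoint union of thickened tori in $X=Y$, or in the boundary of $X=M$, each virtually essential in $X$. There are a finite cover $p\colon\tilde X\to X$ and a closed 2–form $\eta$ on $\tilde X$ whose restriction to each component of $p^{-1}A$ is a nonzero constant multiple of $dx\wedge dy$.*

*Proof.* For each torus, choose a cover in which one component of its preimage is homologically nontrivial. Let $\tilde X$ be a finite regular cover lying over all of these. A torus in $\tilde X$ covering a nontrivial torus is nontrivial, and the deck group permutes the components over a given torus transitively. So every component of $p^{-1}A$ carries a nonzero class in $H_2(\tilde X;\mathbb R)$.

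A generic class in $H^2(\tilde X;\mathbb R)$ is nonzero on all of them. On each component, a representative has the form $c\,dx\wedge dy+d\mu$ with $c\ne0$. Extend the forms $\mu$ to one form on $\tilde X$ and subtract its differential. ∎

## 3 Filling

We now combine these lemmas to build symplectic forms on finite covers.

### 3.1 Products

In the next statement, the coordinates on each thickened torus extend over collars on both sides of it.

**Proposition 3.1.1.** *Let $Y$ be irreducible, with a contact structure $\xi$. Let $A$ be a disjoint union of incompressible thickened tori, and let $N$ be the closure of $Y\setminus A$. Assume the following.*

1. *The characteristic foliation of $\xi$ on every level of $A$ is a suspension.*
2. *On $N$ there is a closed 2–form $\omega$ dominating both $\xi$ and a negative contact structure $\zeta$.*
3. *Near each component of $\partial N$, we have $\omega=dz\wedge\gamma$ for a constant 1–form $\gamma$.*

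*Then there is a contact structure $\xi'$ on the boundary component $\{0\}\times Y$ of $[0,1]\times Y$ such that a finite cover of $[0,1]\times Y$ weakly fills the pull-back of $\xi'\sqcup\xi$.*

*Proof.* By Lemma 2.1.3, $\omega$ extends to a closed form on $Y$ that dominates $\xi$ and vanishes on every level of $A$.

By Lemma 2.1.2, we can modify $\zeta$ in collars of $\partial N$ so that it is linear near $\partial N$ and is still dominated by $\omega$ on $N$. At the two ends of a component of $A$, it is now given by two germs of plane curves turning around the origin in the same sense. Join them by a curve that keeps turning in that sense. This extends $\zeta$ to a negative contact structure on $Y$, linear on $A$. It need not be dominated by $\omega$ on $A$.

Lemmas 2.2.1 and 2.2.2 provide $p\colon\tilde Y\to Y$ and $\eta$. For small $\delta>0$, the closed form
$$\tilde\omega=p^*\omega+\delta\eta$$
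dominates $p^*\xi$ everywhere and dominates $p^*\zeta$ on $p^{-1}N$. It is an area form on every level of $p^{-1}A$, because $p^*\omega$ vanishes on these levels. By Lemma 2.1.1, it dominates a negative contact structure $\ker\alpha'$ isotopic to $p^*\zeta$.

The last step is the construction of Eliashberg and Thurston [ET]. Write $p^*\xi=\ker\alpha$ and put $\Omega=\tilde\omega+\epsilon\,d(t\alpha)$ on $[0,1]\times\tilde Y$. Then
$$\Omega^2=2\epsilon\,dt\wedge\alpha\wedge(\tilde\omega+\epsilon t\,d\alpha)>0 ,$$
and $\Omega$ dominates $\ker\alpha$ at $t=1$. The component $t=0$ has the opposite orientation, for which $-\alpha'$ is a positive contact form and $(-\alpha')\wedge\tilde\omega>0$. So we may take $\xi'$ to be $\zeta$ with its coorientation reversed. ∎

### 3.2 The proof of Theorem F

We first adjust the symplectic form near the boundary by a standard collar deformation; see [NW].

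Let $\omega_0$ be its restriction to $\partial M$. Choose a contact form $\alpha$ for $\xi_0$ equal to $f(z)\,dx+g(z)\,dy$ on $A$. By the neighborhood theorem for hypersurfaces, the symplectic form equals $\omega_0+d(t\alpha)$ on a collar $(-\epsilon,0]\times\partial M$. Choose a 1–form $\mu$ such that $\omega_1=\omega_0+d\mu$ is a constant multiple of $dx\wedge dy$, possibly zero, on each component of $A$.

Let $\rho$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Attach $[0,3R]\times\partial M$ to $M$, with the form
$$\omega=\omega_0+d(t\alpha)+d\bigl(\rho(t/R)\mu\bigr).$$
Its square is
$$2\,dt\wedge(\alpha+R^{-1}\rho'\mu)\wedge(\omega_0+t\,d\alpha+\rho\,d\mu).$$
This is positive for $t\le R$. For $R\le t\le3R$ it equals $2t\,dt\wedge\alpha\wedge d\alpha+O(1)$, uniformly in $R$. So for large $R$ we obtain a symplectic form $\omega$ on $M$ whose boundary value is $\omega_1+3R\,d\alpha$. This value dominates $\xi_0$. On the levels of each component of $A$, it restricts to one constant multiple of $dx\wedge dy$.

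Take $p$ and $\eta$ from Lemma 2.2.2. For all small $\delta>0$, the form $p^*\omega+\delta\eta$ is symplectic, dominates $p^*\xi_0$, and is an area form on every level of $p^{-1}A$. Since $\xi=\xi_0$ outside the interior of $A$, Lemma 2.1.1 applies to $p^*\xi$ and shows that the cover weakly fills it. The last assertion follows from (M1). ∎

## 4 Proof of the main theorems

### 4.1 The proof of Theorem E for Reebless foliations

We begin with a relative form of Sullivan's construction of dominating forms.

**Lemma 4.1.1.** *Let $U$ be a 3–manifold which is the union of a compact set and finitely many ends $T\times(0,1]$. Let $\mathcal F$ be a foliation of $U$ in which every leaf meets a closed transversal. Suppose that on each end $\mathcal F$ is dominated by $dz\wedge\gamma$, with $\gamma$ constant. Then $\mathcal F$ is dominated by a closed 2–form equal to $dz\wedge\gamma$ for small $z$.*

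*Proof.* Every point lies on an embedded closed transversal. A thin tube around it is a product $S^1\times D^2$ whose disks lie in leaves. The pull-back of a bump form on $D^2$ is closed, nonnegative on $\mathcal F$, and positive on $\mathcal F$ near the transversal.

A finite sum of such forms has compact support and is positive on $\mathcal F$ outside the regions $z<1/2$. On each end, add $\kappa(z)\,dz\wedge\gamma$, where $\kappa\geq0$ equals $1$ for $z\le1/2$ and vanishes near $z=1$. ∎

Let $\mathcal F$ be as in case (1) of Theorem B. We use the following facts, which are collected or proved in [Bo, Section 3]. Numbers refer to the arXiv version.

- **(R1)** $Y$ is irreducible and the leaves are incompressible (Novikov, Rosenberg). A leaf that meets no closed transversal is a torus (Novikov, Goodman).
- **(R2)** Unless all leaves are tori, the torus leaves lie in finitely many disjoint *stacks* $T\times[0,c]$, where $c\ge0$. These are bounded by leaves, and their intervals are transverse to $\mathcal F$.
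- **(R3)** [Bo, Lemma 3.1] On either side of a stack, an open end $T\times(0,1]$ can be reparametrized along the transverse intervals so that $\mathcal F=\ker\bigl(dz-u(z)(a\,dx+b\,dy)\bigr)$. Here $u>0$ and $(a,b)\neq0$.
- **(R4)** [Bo, Proposition 3.11] Let $\xi$ be a contact structure on $T\times[0,1]$ transverse to the intervals. Suppose that the boundary tori are convex and that their characteristic foliations are suspensions. Then, after an isotopy relative to the boundary, the characteristic foliation of every level is a suspension.

If $\mathcal F$ is taut, then Lemma 4.1.1 and [ET] let us apply Proposition 3.1.1 with $A=\emptyset$. So assume that it is not taut.

The torus leaves in one stack are homologous. Hence a closed transversal that meets one of them meets all of them. Keep only the stacks whose torus leaves meet no closed transversal, and let $U$ be the complement of these stacks. By (R1), every leaf in $U$ meets a closed transversal. This transversal stays in $U$, since it cannot cross the boundary of a stack that we kept.

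By (R3), on each end of $U$ there is a constant form $\gamma$ such that $dz\wedge\gamma$ dominates $\mathcal F$. We can choose $\ker\gamma$ to have closed leaves on $T$. Lemma 4.1.1 gives a closed form $\omega$ dominating $\mathcal F$ on $U$ and equal to $dz\wedge\gamma$ for $z\le2\delta$, for some $\delta>0$.

Let $A$ be the union of the kept stacks and the regions $z\le\delta$, and let $N$ be the closure of its complement. The components of $A$ are incompressible thickened tori. The transverse intervals give them coordinates that extend those of the two adjacent ends, up to the direction of $z$.

Consider the plane fields that are dominated by $\omega$ on $N$ and are transverse to the intervals on $A$. They form a $C^0$–neighborhood of $T\mathcal F$, and by [ET] this neighborhood contains a negative contact structure $\zeta$. Let $\xi$ be any positive contact structure in it.

On $\partial A$, the characteristic foliation of $\xi$ is transverse to $\ker\gamma$, so it is a suspension. After a $C^\infty$–small isotopy of $\xi$, the tori of $\partial A$ are convex. By (R4), a further isotopy supported in $A$ makes the characteristic foliation of every level a suspension. All the hypotheses of Proposition 3.1.1 now hold. ∎

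### 4.2 The proof of Theorem E for Seifert pieces

For an $S^1$–invariant contact structure on a circle bundle, the *dividing set* $\Gamma$ is the set of points of the base whose fibers are Legendrian. We use three results.

- **(S1)** [Gi2, Sections 2 and 4] Consider a universally tight contact structure on a principal circle bundle over a closed surface of positive genus. It is isotopic either to one transverse to the fibers, or to an invariant one whose dividing set is nonempty and has no component bounding a disk.
- **(S2)** [Gi2, Ho], see [CGH, Théorème 4.18]. Let $F$ be a compact surface with boundary. Consider a tight contact structure on $F\times S^1$ that is invariant near the boundary, and whose boundary tori are convex with dividing curves parallel to the fibers. It is isotopic, relative to the boundary, to an invariant one.
- **(S3)** [Co1] Gluing universally tight contact manifolds along incompressible pre-Lagrangian tori gives a universally tight contact manifold.

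**Lemma 4.2.1.** *Let $Y$ be irreducible. Suppose that it is a union of incompressible thickened tori on which $\xi$ is linear, and of principal circle bundles on which $\xi$ is invariant, with the circles acting by translations near the thickened tori. Suppose that the dividing sets lie in the interiors of the bases and have no component bounding a disk. If there is at least one thickened torus or one dividing curve, then Proposition 3.1.1 applies.*

*Proof.* Near a dividing curve, write $\xi=\ker(u\,d\phi+\lambda)$, where $\phi$ is the fiber coordinate and $u,\lambda$ are defined on the base. The contact condition is $u\,d\lambda+\lambda\wedge du\ne0$. So $\lambda$ is nonzero along the curve $u=0$, and along nearby parallel curves. Over these curves the characteristic foliation is transverse to the circles $\phi=\mathrm{const}$, so it is a suspension. The resulting thickened tori are incompressible. Let $A$ be their union with the given thickened tori.

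Each remaining component is a circle bundle over a surface $F$ with nonempty boundary, hence a product $F\times S^1$. For a suitable direction of $\phi$, we have $\xi=\ker(d\phi+\lambda)$ there. Let $\omega$ be the pull-back of an area form on $F$ that defines the same orientation as $d\lambda$ and equals $dz\wedge\gamma$ near the boundary, with $\gamma$ constant. Then $\omega$ dominates both $\xi$ and the negative contact structure $\ker(d\phi-\lambda)$. ∎

We now treat case (2) of Theorem B. Its hypotheses pass to finite covers, so we may replace $Y$ by such a cover at any time.

**No tori.** We may assume that $Y$ is a principal circle bundle over a closed surface. If the base is a sphere, then $Y$ is finitely covered by $S^3$ or $S^1\times S^2$. On these manifolds the tight contact structure is unique and Stein fillable [El].

Otherwise we apply (S1). The invariant case follows from Lemma 4.2.1. In the transverse case, orient the fibers positively transverse to $\xi$. Let $\theta$ be a connection form, and let $\sigma$ be the pull-back of an area form of the base with $\theta\wedge\sigma>0$. For large $C$, the form $C\sigma+\frac12d(\varrho^2\theta)$ is symplectic on the associated disk bundle, where $\varrho$ is the radius. Its boundary value is the pull-back of a positive area form, so it dominates $\xi$.

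**At least one torus.** Now $Y$ is Haken. We first make every piece a product.

In a given piece, let $c_0\in\pi_1Y$ be the class of a regular fiber, and let $c_i$ be the singular fibers, of multiplicities $p_i$. By [Ha], there is a finite quotient $q$ of $\pi_1Y$ such that, for every piece,
$$q(c_0)^2\neq1,\qquad q(c_i^j)\notin\langle q(c_0)\rangle\quad\text{for }0<j<p_i .$$
In the corresponding regular cover, the second condition removes the singular fibers. By the first, no element of $\ker q$ conjugates $c_0$ to its inverse, so the fibers can be coherently oriented. We may therefore assume that each piece is a product $F\times S^1$.

Thicken the tori to a set $A_0$ on which $\xi$ is linear. Let $\xi_1$ be obtained from $\xi$ by adding four full turns in each component of $A_0$. It is tight by (S3).

Divide each component of $A_0$ into three consecutive layers, the outer two each containing more than one full turn of $\xi_1$. Attach the outer layers to the adjacent pieces. Each enlarged piece is again a product $F\times S^1$, and we choose the circle action to be by translations on the attached layers. We also choose the divisions so that the fibers are transverse to $\xi_1$ along the boundary of each enlarged piece.

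Every attached layer contains at least two levels whose fibers are Legendrian. Near the one farther from the boundary, choose coordinates with $\xi_1=\ker(dx+z\,d\phi)$ and $x\in\mathbb R/2\pi\mathbb Z$. The torus $z=\epsilon\sin x$ is a union of fibers. Its characteristic foliation $\ker(dx+\epsilon\sin x\,d\phi)$ is Morse–Smale, and its closed leaves are two fibers. So it is convex, with dividing curves parallel to the fibers.

Apply (S2) to the region bounded by these tori. After an isotopy, $\xi_1$ is invariant on each enlarged piece. Each attached layer still contains a dividing curve parallel to the boundary, untouched by the isotopy.

No dividing curve bounds a disk, by Giroux's criterion. Indeed, a curve just outside an outermost such disk would be nonisolating, because of the boundary-parallel dividing curves. Its Legendrian realization would bound an overtwisted disk.

By Lemma 4.2.1 and Proposition 3.1.1, there is a finite cover $\tilde Y$ such that $M=[0,1]\times\tilde Y$ weakly fills the pull-back of $\xi_1$, together with a contact structure on the other end.

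It remains to remove the added turns. The pull-backs of $\xi$ and of the original $\xi_1$ agree outside the preimage of $A_0$, and both are linear on it. By Lemma 2.2.1, the components of this preimage are virtually essential in $M$. Theorem F completes the proof of Theorem E. ∎

### 4.3 The proofs of Theorems A and B

*Proof of Theorem A.* First let $n=1$. We reduce from links to knots by a standard argument; compare [HR, Go].

Attach Weinstein 1–handles away from $L$ until the boundary is connected, and prolong $\Sigma$ by the cylinder over $L$. By (M3), the extension of $(\mathfrak s,h)$ has nonzero invariant. Away from the handles this extension is a product, so $\chi$, $\mathrm{tb}$ and $r$ are unchanged.

Suppose that $L$ is disconnected. A Legendrian isotopy brings two of its components into a Darboux ball, where their fronts are two facing cusps, one traversed upward and one downward. Replace the cusps by two parallel strands, and attach the corresponding band to $\Sigma$ in a collar. The number of components of $L$ drops by one, and so does $\chi(\Sigma)$.

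This modification takes place over the Darboux ball, so the changes in $\mathrm{tb}$ and $r$ are given by the front formulas in $\mathbb R^3$. Thus $\mathrm{tb}$ increases by one and $r$ is unchanged. The quantity $\chi+\mathrm{tb}+|r|$ is therefore preserved.

After finitely many steps $L$ is a knot. Then $\Sigma$ is connected, since it has no closed components, and (M2) gives the inequality.

For general $n$, apply the case just proved to the spanning surface $p^{-1}\Sigma$ of $p^{-1}L$. Its Euler characteristic is $n\chi(\Sigma)$, and its relative self-intersection is $n\,\mathrm{tb}(L,\Sigma)$. Divide by $n$. ∎

*Proof of Theorem B.* By Theorem E, a cover $(\tilde Y,\tilde\xi)$ of some degree $n$ is a boundary component of a weak filling $W$. Lift $\Sigma$ to $[0,1]\times\tilde Y$, and regard this product as a collar in $W$. By (M1), Theorem A applies in $W$ with the trivial cover.

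The collar retracts onto $\tilde Y$, where the determinant line is identified with $\tilde\xi$. Hence $|r|=n\,|\mathrm{rot}(L,\Sigma)|$ for the lifted surface. Its $\chi$ and $\mathrm{tb}$ are also $n$ times those of $\Sigma$. This gives (1.1). ∎

*Proof of Corollary C.* By [ET], we can choose a contact structure $\xi$ so close to $T\mathcal F$ that Theorem B applies, that $L$ is transverse to $\xi$, and that $\mathrm{sl}(L,\Sigma)$ is the same for both plane fields. A Legendrian approximation $L'$ of $L$ satisfies $\mathrm{sl}(L,\Sigma)\le\mathrm{tb}(L',\Sigma)+|\mathrm{rot}(L',\Sigma)|$. Now apply (1.1). ∎

### 4.4 The proof of Theorem D

Let $N_1$ and $N_2$ be the two sides of $T$. Each contains a norm-minimizing surface without closed components whose boundary is nonzero in $H_1(T)$. By Gabai's theorem [Ga, Theorem 5.5], each $N_i$ then has a smooth foliation transverse to the boundary, with every leaf meeting a closed transversal and with no Reeb annulus on the boundary.

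The boundary foliation is thus a suspension. In suitable collar coordinates, the foliation is a product and is dominated by $dz\wedge\gamma$ with $\gamma$ constant. Lemma 4.1.1, applied to the interior of $N_i$, gives a closed dominating form $\omega$ on $N_i$ equal to $dz\wedge\gamma$ near the boundary.

Apply [ET] to the doubled foliation on the double of $N_i$, and restrict to $N_i$. This gives a positive and a negative contact structure, both dominated by $\omega$. By Lemma 2.1.2, we may take the positive one to be linear near the boundary.

Write $Y=N_1\cup(T\times[0,1])\cup N_2$ with linear gluing maps. Join the two positive structures by a linear one that makes at least $m$ full turns, and call the result $\xi$. Proposition 3.1.1 applies. Assertion (1) follows from (M1) and the proof of Theorem B.

Assertion (2) holds because positive Giroux torsion forces $\hat c(\xi)=0$ [GHV], and because Giroux torsion along a separating torus obstructs weak fillings [GH].

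For (3), Wendl [We, Theorem 1] shows that a contact manifold with planar torsion, and in particular one with positive Giroux torsion, is the concave end of a strong symplectic cobordism to an overtwisted manifold. Take the union of this cobordism with trivial cobordisms on the other components of $\partial M$. Connect the result by Weinstein 1–handles at the convex end, away from an overtwisted disk, and call it $Z$.

We have $H^1(Y)=0$, and every loop in another component of $\partial M$ is homologous in $Z$ to a loop in the convex end. So (M3) applies to $Z$. The invariants of $M\cup Z$ vanish by (M2), and hence so do those of $M$. ∎

## References

[AM] S. Akbulut, R. Matveyev, *Exotic structures and adjunction inequality*, Turkish J. Math. 21 (1997).

[Bo] J. Bowden, *Contact perturbations of Reebless foliations are universally tight*, J. Differential Geom. 104 (2016); arXiv:1312.2993.

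[Co1] V. Colin, *Recollement de variétés de contact tendues*, Bull. Soc. Math. France 127 (1999).

[Co2] V. Colin, *Structures de contact tendues sur les variétés toroïdales et approximation de feuilletages sans composante de Reeb*, Topology 41 (2002).

[CGH] V. Colin, E. Giroux, K. Honda, *Finitude homotopique et isotopique des structures de contact tendues*, Publ. Math. IHÉS 109 (2009); arXiv:0805.3051.

[El] Y. Eliashberg, *Contact 3–manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

[ET] Y. Eliashberg, W. Thurston, *Confoliations*, University Lecture Series 13, Amer. Math. Soc. (1998).

[FV] S. Friedl, S. Vidussi, *Minimal genus on 4–manifolds with a free circle action*, Adv. Math. 250 (2014).

[Ga] D. Gabai, *Foliations and the topology of 3–manifolds*, J. Differential Geom. 18 (1983).

[GH] P. Ghiggini, K. Honda, *Giroux torsion and twisted coefficients*, arXiv:0804.1568.

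[GHV] P. Ghiggini, K. Honda, J. Van Horn-Morris, *The vanishing of the contact invariant in the presence of torsion*, arXiv:0706.1602.

[Gi1] E. Giroux, *Une structure de contact, même tendue, est plus ou moins tordue*, Ann. Sci. École Norm. Sup. 27 (1994).

[Gi2] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001).

[Go] G. Gospodinov, *On the relative slice Thurston–Bennequin inequality*, arXiv:1109.1882.

[Ha] E. Hamilton, *Abelian subgroup separability of Haken 3–manifolds and closed hyperbolic n–orbifolds*, Proc. London Math. Soc. 83 (2001).

[HR] M. Hedden, K. Raoux, *4–dimensional aspects of tight contact 3–manifolds*, Proc. Natl. Acad. Sci. USA 118 (2021); arXiv:2010.13162.

[Ho] K. Honda, *On the classification of tight contact structures II*, J. Differential Geom. 55 (2000).

[HKM] K. Honda, W. Kazez, G. Matić, *Convex decomposition theory*, Int. Math. Res. Not. (2002).

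[IKT] N. Iida, H. Konno, M. Taniguchi, *A note on generalized Thurston–Bennequin inequalities*, arXiv:2207.00229.

[KM] P. Kronheimer, T. Mrowka, *Monopoles and contact structures*, Invent. Math. 130 (1997).

[LM] P. Lisca, G. Matić, *Stein 4–manifolds with boundary and contact structures*, Topology Appl. 88 (1998).

[Lu] J. Luecke, *Finite covers of 3–manifolds containing essential tori*, Trans. Amer. Math. Soc. 310 (1988).

[Ma] P. Massot, *Infinitely many universally tight torsion free contact structures with vanishing Ozsváth–Szabó contact invariants*, arXiv:0912.5107.

[MR] T. Mrowka, Y. Rollin, *Legendrian knots and monopoles*, Algebr. Geom. Topol. 6 (2006).

[NW] K. Niederkrüger, C. Wendl, *Weak symplectic fillings and holomorphic curves*, Ann. Sci. École Norm. Sup. 44 (2011); arXiv:1003.3923.

[Ru] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. 29 (1993).

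[We] C. Wendl, *Non-exact symplectic cobordisms between contact 3–manifolds*, J. Differential Geom. 95 (2013); arXiv:1008.2456.

[Wu] H. Wu, *On the slicing genus of Legendrian knots*, arXiv:math/0505279.
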